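\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{LMT}{Lipschitz Model Theorem}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\MT}{\mathbb T}
\newcommand{\Ball}{\mathbb B}
\newcommand{\CC}{\mathcal C}
\newcommand{\UU}{\mathcal U}
\newcommand{\SH}{\mathcal S}
\newcommand{\core}{\widehat C_N}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Surfaces of bounded area and the Lipschitz model for Kleinian surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Minsky's Lipschitz Model Theorem. The a priori length bounds for the curves of a hierarchy are obtained by moving a surface of bounded area through the manifold while holding it fixed along a geodesic, and counting the short loops that meet this geodesic. The argument uses neither the Uniform Injectivity and Efficiency theorems for pleated surfaces nor geometric limits.
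\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How much of the geometry of a hyperbolic 3-manifold can be read off from its ends? For Kleinian surface groups the answer is the Ending Lamination Theorem of Minsky \cite{Mi} and Brock, Canary and Minsky \cite{BCM}. In the first half of its proof, a model manifold is built from the end invariants and is mapped to the hyperbolic manifold with uniform Lipschitz control. Our purpose is to give a short construction of this map.

Let $S$ be a compact oriented surface and $\rho:\pi_1(S)\to\mathrm{PSL}_2(\C)$ a Kleinian surface group, that is, a discrete faithful representation which is parabolic on $\partial S$. Let $N$ be the quotient manifold, $\core$ its augmented convex core, and $\nu$ its end invariants.

\subsubsection*{The model and the theorem}
The model $M_\nu$ is a union of blocks and tubes. Each tube $U$ has a meridian coefficient $\omega(U)\in\Hyp^2\cup\{i\infty\}$. We write $\UU[k]$ for the union of the tubes with $|\omega|\ge k$, and $M_\nu[k]$ for its complement. The union of the $\ep_1$-Margulis tubes of $N$ in the homotopy classes of $\UU[k]$ is denoted $\MT[k]$. Section \ref{model} recalls the definitions.

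\begin{LMT}[Minsky]
There are $K,k>0$, depending only on $S$, such that for every $\rho$ there is a map $F:M_\nu\to\core$ satisfying the following.
\begin{enumerate}
\item $F$ is a proper map of degree $1$ inducing $\rho$.
\item The restriction of $F$ to $M_\nu[k]$, with its path metric, is $K$-Lipschitz.
\item $F(\UU[k])\subset\MT[k]$ and $F(M_\nu[k])\subset N\setminus\MT[k]$.
\item $F$ restricts to a $K$-bilipschitz homeomorphism $\partial M_\nu\to\partial\core$.
\item On a tube $U$ with $|\omega(U)|<\infty$, the map $F$ has a Lipschitz constant depending only on $K$ and $|\omega(U)|$.
\end{enumerate}
\end{LMT}

Cusps and geometrically finite ends are allowed throughout. The topological construction of $M_\nu$, without which the theorem cannot be stated, is taken from \cite{Mi}. None of the estimates on $N$ proved there is assumed.

\subsubsection*{Earlier proofs}
The main difficulty is the \emph{a priori bound}: the curves from which $M_\nu$ is built have uniformly bounded length in $N$. Minsky proves it using a coarse projection to the set of short curves, which he controls by train tracks and Thurston's Uniform Injectivity Theorem. To complete the map he also needs the Efficiency of Pleated Surfaces, the main theorem of \cite{Mi0}, and a comparison of three versions of $\omega$. Bowditch \cite{Bo1} isolated the bound as a statement about one tight geodesic, essentially our Theorem \ref{tight bound}. He proved it by passing to limits in which long curves become laminations. Soma \cite{So1} shortened that proof by means of geometric limits. Geometric treatments of the meridian coefficients appear in \cite{Bo2,So2}. More recently Viaggi \cite{Vi} obtained an effective form of the non-annular case of \cite{Mi0} without Uniform Injectivity.

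\subsection{Outline of the proof}

Given a path $u_0,\dots,u_m$ in a curve complex, we construct a \emph{sweep}. This is a family of surfaces $f_t$ of bounded area in $N$ which, during the time interval $[i,i+1]$, is held fixed along the geodesic representative of $u_i$. Its existence follows from the finite generation of mapping class groups.

Each $f_t$ carries curves of bounded length. Such a curve either is disjoint from $u_i$ or gives a short loop in $N$ meeting the fixed geodesic. The geodesic may be very long, but it lies on a surface of bounded area, so only boundedly many short loops meet it. Hence the short curves of $f_t$ move only a bounded distance during $[i,i+1]$, as seen from any subsurface that $u_i$ cuts. This is Lemma \ref{projection}, and it replaces the limit arguments of the earlier proofs.

The lemma is applied twice. The first application shows that the short curves of $N$ are quasiconvex in the curve complex. A vertex $v$ of a tight geodesic therefore lies on a path of bounded length with short endpoints. The second application, to this path, bounds the intersection of $v$ with the short curves of a single surface $f_t$, and so bounds the length of $v$. The model map is then assembled in Section \ref{map}.

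\subsubsection*{Sources of the ideas}
Interpolation between surfaces goes back to Thurston \cite{Th} and Canary \cite{Ca}. Counting short loops along an interpolation is a device of Brock \cite{Br}, Brock--Bromberg \cite{BB} and Aougab--Patel--Taylor \cite{APT}, who use it to compare combinatorial distances with volume or distance in $N$. Sweepouts of bounded area are used to study short geodesics in \cite{Bre}. The new point here is to count the loops meeting a geodesic of arbitrary length, and to use the count to control all subsurface projections.

The passage from quasiconvexity to projection bounds, the need to control tube penetration, Lemma \ref{packing}(d), and the angle estimate in Lemma \ref{exterior} come from \cite{Mi}. So does the general plan of Section \ref{map}. Trace identities are used for small surfaces in \cite{Bo1}, and Lemma \ref{meridian} is a geometric argument in the spirit of \cite{Bo2,So2}.

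\section{End invariants and the model}
\label{model}

For a surface of genus $g$ with $b$ boundary components, put $\xi=3g+b$. We write $\ell_\rho(c)$ for the translation length of $\rho(c)$. A quantity is \emph{uniform}, or \emph{bounded}, if it is controlled by $S$ and by the parameters of the statement at hand.

A point of $N$ is \emph{$\ep$-thin} if it lies on an essential loop of length less than $\ep$, and \emph{$\ep$-thick} otherwise. Fix a Margulis constant $\ep_0<1$ and a uniform $\ep_1<\ep_0$. For $\ep\le\ep_0$, the open $\ep$-Margulis tube of a simple closed curve $c$ is written $\MT_\ep(c)$; it may be a cusp or be empty. Since $\rho$ is faithful, the only essential simple closed curve homotopic into $\MT_{\ep_0}(c)$ is $c$.

The augmented core $\core$ is the union of the closed $1$-neighborhood of the convex core and the closure of the $\ep_0$-thin part. Let $\sigma$ be the Poincar\'e metric of the conformal boundary $\partial_\infty N$, and let
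$$\sigma^m=\max(1,1/\inj_\sigma)^2\,\sigma .$$
This agrees with the metric so named in \cite{Mi} up to a uniform factor.

\subsection{End invariants}
Each of $\nu_+$ and $\nu_-$ consists of a system of parabolic curves, together with a conformal structure or an ending lamination on each complementary component. We use two classical facts.
\begin{itemize}
\item[(E1)] (Bers \cite{Be}.) A curve $c$ on $\partial_\infty N$ satisfies $\ell_\rho(c)\le2\ell_\sigma(c)$.
\item[(E2)] (Thurston \cite{Th}, Bonahon \cite{Bon}.) The complement in $N$ of the cusps of $\partial S$ is homeomorphic to $S\times\R$. Let $\lambda$ be the ending lamination on a subsurface $V$. If curves in $V$ converge to $\lambda$, their geodesic representatives exit the corresponding end. Some such sequence has $\ell_\rho$ uniformly bounded.
\end{itemize}
By Klarreich's theorem \cite{Kl}, $\lambda$ is a point of the Gromov boundary of the curve complex of $V$, and convergence to $\lambda$ may be understood in that sense.

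\subsection{The hierarchy}
Replace each conformal structure in $\nu_\pm$ by a marking based on a pants decomposition of bounded length. The resulting generalized markings $\mu_\pm$ are joined by a hierarchy $H$; see \cite{MM2} and \cite[\S\S5, 7.1]{Mi}. This is a family of tight geodesics $h$, each in the curve complex of a subsurface $D(h)$. The \emph{vertices} of $H$ are the curves occurring in the geodesics with $\xi(D(h))\ge4$. For such a geodesic, the definition of subordinacy gives the following.
\begin{itemize}
\item[(H)] Each component of $\partial D(h)$, and each finite endpoint of $h$, is a component of $\partial S$, a base curve of $\mu_\pm$, or a vertex of a geodesic whose domain has larger $\xi$. An infinite end of $h$ converges to an ending lamination on $D(h)$.
\end{itemize}

\subsection{Blocks and tubes}
The model $M=M_\nu$ of \cite[\S8]{Mi} is an oriented 3-manifold, embedded in $\operatorname{int}(S)\times\R$ by a homotopy equivalence. It is a locally finite union of tubes and blocks, with the following description.
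\begin{itemize}
\item[(M1)] There is one open tube $U(v)$ for each $v$ which is a vertex of $H$ or a component of $\partial S$. Its core is homotopic to $v$. Its boundary is flat, and is foliated by loops of length $\ep_1$ homotopic to $v$. For the components of $\partial S$ and the parabolic curves of $\nu$, the tube is a rank one cusp and $\omega(v)=i\infty$. Otherwise it is a hyperbolic tube with boundary $\C/\ep_1(\Z+\omega(v)\Z)$, where $\ep_1$ represents $v$, $\ep_1\omega(v)$ represents the meridian, and $\Im\omega(v)\ge1$.
\item[(M2)] The blocks make up $M[0]$, and are glued along standard three-holed spheres. Each edge $e=[e^-,e^+]$ of a geodesic $h$ with $\xi(D(h))=4$ gives an \emph{internal block} $B(e)$. This is $D(h)\times[-1,1]$ with trenches removed along $e^-$ and $e^+$. It is isometric to one of two fixed blocks, by a map taking $e^\pm$ to fixed curves. The block is determined by $e^+$, since it carries the bottom of $U(e^+)$.
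\item[(M3)] Each component of $\partial_\infty N$ gives a \emph{boundary block}. The outer boundaries of these blocks make up $\partial M$. They are identified with $(\partial_\infty N,\sigma^m)$ by a uniformly bilipschitz map respecting markings and orientations. Vertical projection retracts a boundary block onto its outer boundary; it is uniformly Lipschitz and moves points a bounded distance.
\item[(M4)] The number $\ep_1\Im\omega(v)$ is the total height of the annuli in which the blocks meet $\partial U(v)$. An internal block contributes a bounded amount. A boundary block contributes at most a uniform multiple of $1+1/\ell_\sigma(v)$.
\item[(M5)] Each ending lamination of $\nu_\pm$ is the limit of the vertices along a geodesic of $H$. The tubes of these vertices tend to $\pm\infty$ in the $\R$ direction.
\end{itemize}

One convention is needed. In \cite{Mi} the cusps of a geometrically finite end are modelled by annuli of zero thickness, which lie both in $\partial M$ and in the boundary of a tube. But $\partial\core$ misses the closed $\ep_1$-tubes, so conclusions (3) and (4) require these annuli to have some thickness. We give them thickness one, which is a uniformly bilipschitz change. The gluing surfaces and the tube boundaries then have collars in $M[0]\setminus\partial M$ which are uniformly bilipschitz to products of unit width. The collars of distinct tubes are disjoint.

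\section{Hyperbolic constructions}

\subsection{Short loops}
We write $\Ball(x,r)$ for a metric ball. Recall that $g\in\mathrm{SL}_2(\C)$ satisfies $\|g\|^2=2\cosh d(o,go)$, where $o$ is the standard base point of $\Hyp^3$ and the norm is Euclidean.

\begin{lemma}\label{packing}
For each $R$ there is $\eta(R)\in(0,\ep_1)$ such that the following hold, with bounds depending only on $R$.
\begin{itemize}
\item[(a)] If $x$ is $\eta(R)$-thin, then $\Ball(x,R+1)$ lies in an $\ep_0$-Margulis tube. In particular, a loop of length at most $R$ which represents a simple curve other than $c$ avoids $\MT_{\eta(R)}(c)$.
\item[(b)] If $x$ is the base point of two noncommuting loops of length at most $R$, then $x$ is $\eta(R)$-thick. At an $\eta(R)$-thick point, boundedly many elements of $\pi_1(N,x)$ have length at most $R$.
\item[(c)] Boundedly many simple curves are represented by loops of length at most $R$ meeting a given set of diameter at most $R$.
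\item[(d)] If noncommuting $g,h\in\rho(\pi_1(S))$ move each of $y,y'\in\Hyp^3$ by at most $R$, then $d(y,y')$ is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g\ne1$ move $\tilde x$ by less than $\eta$, and let $y\in\Ball(\tilde x,R+1)$. The points $g^jy$ with $0\le j\le1/\eta$ lie in $\Ball(\tilde x,R+2)$. If $\eta$ is small, two of them are less than $\ep_0$ apart. This proves (a), and the first assertion of (b) follows. For the second, compare volumes: the balls of radius $\eta(R)/2$ about the lifts of $x$ are disjoint.

For (c), move the base points of the loops to one point of the set, and apply (a) or (b) with $3R$.

For (d), put the midpoint of $[y,y']$ at $o$, with the segment vertical and of length $2T$. By convexity $g$ and $h$ move $o$ by at most $R$, so $o$ projects to an $\eta(R)$-thick point. The norm formula at $o$, $y$ and $y'$ shows that the entries of $g$ and $h$ are bounded, and that the off-diagonal ones are $O(e^{-T})$. Thus the nontrivial element $[g,h]$ is $I+O(e^{-T})$, which bounds $T$.
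\end{proof}

Let $g$ have complex length $\ell+i\theta$, and let $\beta$ be the distance from $y$ to its axis. The function $s_g(y)=\sinh\frac12d(y,gy)$ satisfies
\begin{equation}\label{disp}
s_g^2=\sinh^2\tfrac\ell2\,\cosh^2\beta+\sin^2\tfrac\theta2\,\sinh^2\beta,
\qquad
\tanh\beta\le\frac{d\log s_g}{d\beta}\le\coth\beta .
\end{equation}
For a parabolic element, $\beta$ is a Busemann function and the derivative equals $1$. Three consequences are immediate.
\begin{itemize}
\item[(T1)] If $d(y,gy)\le R$ and $\ell\ge\ep$, then $y$ is a bounded distance from the axis of $g$.
\item[(T2)] If $d(y,gy)\le R$ and $\ell<\ep_1$, then $y$ is a bounded distance from the $g$-invariant lift of $\MT_{\ep_1}(g)$.
\item[(T3)] Let $\ep<\ep_1$, and suppose that $\MT_\ep(g)$ is a cusp or has radius at least $1$. Then the shell between $\partial\MT_\ep(g)$ and $\partial\MT_{\ep_1}(g)$ has bounded thickness. Its outward radial projection therefore has a Lipschitz constant depending only on $\ep$.
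\end{itemize}

\begin{lemma}\label{traces}
Suppose $g_1,g_2,g_3\in\mathrm{SL}_2(\C)$ satisfy $|\tr g_i|\le T$, and $|\tr g_ig_j|\le T$ for $i\ne j$. Then some point of $\Hyp^3$ is moved by every $g_i$ a distance bounded in terms of $T$.
\end{lemma}

\begin{proof}
Conjugate so that $q^2=\sum\|g_i\|^2$ is within a factor $2$ of its infimum. Suppose $q\to\infty$ along a sequence of such triples. Then a subsequence of the $g_i/q$ converges to matrices $n_i$, not all zero, with $\det n_i=\tr n_i=\tr n_in_j=0$. After one unitary conjugation, all the $n_i$ are strictly upper triangular. Conjugating by $\operatorname{diag}(\frac12,2)$ then divides $q^2$ by nearly $16$, a contradiction.
\end{proof}

\subsection{The augmented convex core}

\begin{lemma}\label{exterior}
Give $\partial_\infty N\times[0,\infty)$ the metric $e^{2s}\sigma^m+ds^2$. It admits a homeomorphism onto the closure of $N\setminus\core$ which is locally bilipschitz with a uniform constant, and which takes $\{x\}\times[0,\infty)$ to a ray ending at $x$.
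\end{lemma}

In particular, $(\partial_\infty N,\sigma^m)$ is uniformly bilipschitz to $\partial\core$. Setting $s=0$ also gives a uniformly Lipschitz retraction $P:N\to\core$ which takes the exterior to $\partial\core$.

\begin{proof}
Let $r$ be the distance from the convex core. Since $\partial_\infty N$ is incompressible, we may use the following theorem of Epstein and Marden \cite[Theorem 2.3.1]{EM}. For $r\ge\frac12$, nearest point projection from $(\partial_\infty N,\sigma)$ to the level surface of $r$ is a homeomorphism, and it multiplies lengths by $e^r$ up to a universal factor. The normal rays thus give coordinates $(x,r)$ on $\{r\ge\frac12\}$ in which the metric is comparable to $e^{2r}\sigma+dr^2$.

Consider a point of $\Hyp^3$ with $r\ge1$. Every axis, and every parabolic fixed point, lies beyond a supporting plane at distance $r$ from it. The angle of parallelism gives $\nabla\beta\cdot\nabla r\ge\tanh r$, and for an axis we have $\beta\ge1$. By \eqref{disp}, the function
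$$J=\log\sinh\inj_N=\min_{g\ne1}\log s_g$$
is locally $\coth1$-Lipschitz on $\{r\ge1\}$, and increases along the rays at rate at least $\tanh^21$. Hence $\core$ meets this region in a set $\{1\le r\le h(x)\}$, where $h$ is locally Lipschitz and $|dh|_\sigma=O(e^h)$.

An essential loop at $x$ gives an essential loop in $N$ at level $h(x)$, of length at least $\ep_0$. So $e^{h(x)}\inj_\sigma(x)$ is bounded below. If $h(x)>1$, there is an essential loop of length $\ep_0$ at $(x,h(x))$. It stays in $\{|r-h(x)|\le\frac12\}$, and projecting it shows that $e^{h(x)}\inj_\sigma(x)$ is bounded above. Thus $e^{2h}\sigma$ is comparable to $\sigma^m$. The map $(x,s)\mapsto(x,h(x)+s)$ has the required properties.
\end{proof}

\section{Complexes of curves}

Let $W\subseteq S$ be an essential subsurface with $\xi(W)\ge4$. Until the end of Section \ref{bounds}, a \emph{curve} in $W$ is an essential nonperipheral simple closed curve, up to isotopy. The curve complex $\CC(W)$ joins disjoint curves if $\xi(W)>4$, and minimally intersecting curves if $\xi(W)=4$. Two curves \emph{cross} if their intersection number is positive.

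The letter $Y$ denotes either an essential subsurface of $W$ with $\xi(Y)\ge4$, possibly $W$ itself, or a nonperipheral annulus. A multicurve \emph{cuts} $Y$ if it cannot be isotoped off $Y$. For multicurves cutting $Y$, we write $d_Y$ for the diameter of the union of their subsurface projections \cite{MM2}. We use three facts.
\begin{itemize}
\item[(C1)] $\CC(W)$ is Gromov hyperbolic \cite{MM1}.
\item[(C2)] $d_Y(c,c')$ is bounded in terms of $i(c,c')$ \cite{MM2}.
\item[(C3)] For each $n$ there is $n'$ with this property: if two curves satisfy $d_Y(c,c')\le n$ for every $Y$ that both cut, then $i(c,c')\le n'$.
\end{itemize}
The last is a special case of Watanabe's formula for intersection numbers \cite{Wa}, which extends that of Choi and Rafi \cite{CR}.

A \emph{tight geodesic} is a sequence of multicurves $v_i$ such that, for $i\ne j$, each curve of $v_i$ is at distance $|i-j|$ from each curve of $v_j$. If $\xi(W)>4$, we require $v_i$ to be the nonperipheral boundary of the subsurface filled by $v_{i-1}\cup v_{i+1}$. Its finite endpoints are single curves.

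\begin{lemma}\label{two sided}
Let $(v_i)$ be a tight geodesic. Let $\Omega$ be a set of curves which contains its finite endpoints and comes within $q$ of each of its curves. Then each $v_j$ is a term $u_p$ of a path of multicurves $u_0,\dots,u_m$, with $m\le4q+6$ and $u_0,u_m\in\Omega$, having the following property. Any $Y$ cut by $v_j$ is cut by all of $u_0,\dots,u_p$ or by all of $u_p,\dots,u_m$.
\end{lemma}

\begin{proof}
If the geodesic ends at or before $v_{j+q+3}$, follow it from $v_j$ to its end. Otherwise follow it to $v_{j+q+2}$, and continue with a \emph{tail}: a curve of $v_{j+q+3}$, followed by a shortest path to $\Omega$. Do the same backwards.

Suppose that $v_j$ cuts $Y$, but that some term in each half does not. These two terms are at distance at most $2$. A curve in a tail is at distance at least $3$ from the whole of the other half, so the two terms are $v_{j-1}$ and $v_{j+1}$. If $\xi(W)=4$, both would be the core of $Y$, which is absurd. If $\xi(W)>4$, the subsurface they fill can be isotoped off $Y$, and hence so can $v_j$. This is again a contradiction.
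\end{proof}

\subsubsection*{Chains}
When $\xi(W)=4$, adjacent curves are not disjoint, and we use arcs in their place. In this case an essential arc is disjoint from exactly one curve, its \emph{slope}, and crosses all the others. We assign to it the projections of its slope.

A \emph{system} is a multicurve or, if $\xi(W)=4$, an essential arc. A \emph{chain} is a sequence of systems in which consecutive terms are disjoint and have no common component. If $\xi(W)>4$, the paths we consider are already chains. If $\xi(W)=4$, we associate to a path $u_0,\dots,u_m$ the chain
$$u_0,\ b_0,\ b_1,\ \dots,\ b_m,\ u_m .$$
Here $b_i$ is an arc of slope $u_i$, chosen to join distinct boundary components if $W$ is a four-holed sphere.

\section{Sweeps}
\label{sweeps}

In this section we fix $L\ge1$, and assume that each component of $\partial W$ has $\ell_\rho\le L$. Uniform constants may depend on $L$.

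\subsection{Construction}
Let $\mathcal L\subset\R^{3,1}$ be the cone of future timelike vectors. It is convex, $\rho$ acts linearly on it, and it projects to $\Hyp^3$. A piecewise linear equivariant map $\phi:\widetilde W\to\mathcal L$, which we regard as a section of a flat bundle over $W$, induces a map $f:W\to N$. A triangle on which $\phi$ is affine is sent either injectively to a geodesic triangle or into a geodesic. So it contributes at most $\pi$ to the area of $f$.

We call such an $f$ a \emph{surface} if its area is at most the constant $A$ of the next lemma, and each boundary loop has length at most $L+1$. It is \emph{straight} on a representative of a system if it maps each component monotonically onto a closed geodesic or geodesic segment. A curve that is parabolic for $\rho$ is instead to be mapped to a loop of length at most $1$. For a curve $c$, let $\ell_f(c)$ be the infimum of the lengths of $f\circ\gamma$ over Lipschitz loops $\gamma$ in $W$ representing $c$.

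\begin{lemma}[Sweeps]\label{sweep}
There is $A$, depending only on $S$, such that every chain $u_0,\dots,u_m$ admits a family of surfaces $f_t$, $0\le t\le m+1$, with these properties.
\begin{itemize}
\item[(a)] For $t\in[i,i+1]$, the restriction of $f_t$ to a fixed representative of $u_i$ is straight and independent of $t$.
\item[(b)] For each curve $c$ and each $\Lambda$, the set $\{t:\ell_{f_t}(c)<\Lambda\}$ is open.
\end{itemize}
\end{lemma}

We call such a family a \emph{sweep} for the chain.

\begin{proof}
The family will be a concatenation of linear paths of sections. The length of the image of a fixed loop is then continuous in $t$, which gives (b).

We begin by fixing finitely many topological data. Mark a point on each boundary component. Arcs are to end at marked points, and count as disjoint if they meet only there. Let $G$ be the group of PL homeomorphisms of $W$ fixing $\partial W$ pointwise. Choose a finite set $\mathcal X$ of embedded systems representing all the $G$-orbits, and a triangulation $\tau$ in which they are subcomplexes.

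For $x\in\mathcal X$, let $G_x$ be its pointwise stabilizer. Modulo isotopy, $G_x$ is the mapping class group of the surface cut along $x$. So it is generated up to isotopy by a finite symmetric set $\Sigma_x$. It also has finitely many orbits of isotopy classes of systems disjoint from $x$. Represent each orbit by a system $\kappa(x')$ disjoint from $x$, with $\kappa\in G$ and $x'\in\mathcal X$.

For each of the finitely many maps $s\in\Sigma_x$ and $\kappa$, choose a subdivision of $\tau$ whose triangles it maps affinely into triangles of $\tau$. Let $A/\pi$ bound the number of triangles in these subdivisions.

Next fix the boundary values. For a boundary component with holonomy $g$, choose $y$ with $d(y,gy)\le L+1$. Send the consecutive vertices of its lift to $\dots,y,\dots,y,gy,\dots,gy,\dots$, and extend affinely.

Say that $\phi$ is \emph{adapted to $h\in G$} if it has these boundary values and $\phi\circ h$ is affine on the triangles of $\tau$. Its values at the $h$-images of the interior vertices are arbitrary, so it can be made straight on $h(x)$ for any given $x\in\mathcal X$. For a curve, use the recipe above with $y$ on the axis, or deep in the cusp. For an arc, collapse all edges but one.

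Suppose inductively that $\phi$ is adapted to $h$ and straight on $h(x)$, which represents $u_i$. For $s\in\Sigma_x$, let $\phi'$ be adapted to $hs$ and agree with $\phi$ at the $hs$-images of the vertices. Then $\phi'=\phi$ on $h(x)\cup\partial W$. Both $\phi\circ hs$ and $\phi'\circ hs$ are affine on the subdivision chosen for $s$. So the linear path from $\phi$ to $\phi'$ has area at most $A$ at all times. After finitely many such moves we may assume that $u_{i+1}$ is represented by one of the systems $h\kappa(x')$.

Now choose $\phi'$ adapted to $h\kappa$ and straight on $h\kappa(x')$. Both $\phi$ and $\phi'$ are affine on the $h\kappa$-image of the subdivision chosen for $\kappa$. In this triangulation, $h(x)$ and $h\kappa(x')$ are disjoint subcomplexes. Let $\phi''$ be affine on it, equal to $\phi'$ at the vertices of $h\kappa(x')$, and equal to $\phi$ at all other vertices. The linear path from $\phi$ to $\phi''$ is constant on $h(x)$, and completes the interval $[i,i+1]$. The linear path from $\phi''$ to $\phi'$ is constant on $h\kappa(x')$, and begins the next interval.
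\end{proof}

\subsection{Short curves on one surface}

\begin{lemma}\label{bers}
For each $\ep>0$ there is $\Lambda$ such that every surface $f$ has the following properties.
\begin{itemize}
\item[(a)] Each nonannular $Y$ is cut by a curve with $\ell_f<\Lambda$.
\item[(b)] Each curve with $\ell_f\ge\ep$ is crossed by a curve with $\ell_f<\Lambda$.
\item[(c)] Suppose that $v$ crosses no curve with $\ell_f<\ep$, and that $i(v,c)\le n$ whenever $\ell_f(c)<\Lambda$. Then $\ell_f(v)$ is bounded in terms of $\ep$ and $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Attach a collar $\partial W\times[0,1]$ to $W$, and extend $f$ by projection. Let $\psi$ be the collar coordinate, extended by zero. The piecewise smooth form $f^*g_N+d\psi^2$ has bounded area. It is therefore dominated by a smooth Riemannian metric of bounded area $A'$. Let $\sigma_f$ be the conformally equivalent hyperbolic metric with geodesic boundary.

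Each attached annulus has height at least $1$, and so has modulus at least $1/A'$. By the Schwarz lemma in the double, the boundary components have $\sigma_f$-length at most $\pi A'$. By the collar lemma, a curve of $\sigma_f$-length $t$ is the core of an annulus of modulus at least $m(t)$, where $m$ is positive and decreasing and tends to $\infty$ as $t\to0$. The length--area inequality gives
\begin{equation}\label{dominate}
\ell_f(c)^2\le A'/m(\ell_{\sigma_f}(c)).
\end{equation}

Choose $\delta$ so that the curves of $\sigma_f$-length less than $\delta$ are disjoint and have $\ell_f<\ep$. Cut along these curves. In each piece, take a Bers pants decomposition and a shortest dual curve for each of its components; see \cite{Bu}. These curves have bounded $\sigma_f$-length, and they fill the piece unless it is a three-holed sphere. Together with the cutting curves they form a family $\mu$ of bounded cardinality. By \eqref{dominate}, $\ell_f$ is less than a uniform $\Lambda$ on $\mu$.

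Every curve other than a cutting curve crosses a member of $\mu$. This gives (a) and (b). In (c), either $v$ is a cutting curve or it lies in one piece. In the second case $\mu$ divides $v$ into at most $n|\mu|$ simple arcs. Each lies in a disk or peripheral annulus of bounded perimeter, and can be pushed onto that perimeter. This bounds $\ell_{\sigma_f}(v)$, and \eqref{dominate} bounds $\ell_f(v)$.
\end{proof}

\begin{lemma}\label{intersection}
If $\ell_f(c),\ell_f(c')<\Lambda$, then $i(c,c')$ is bounded in terms of $\Lambda$.
\end{lemma}

\begin{proof}
We may assume that the curves cross. Choose representatives $\gamma,\gamma'$ whose images have length less than $\Lambda$, and base them at a common point $p$. Let $\tilde\gamma,\tilde\gamma'$ be their lifts through $\tilde p$. The number $i(c,c')$ counts the $\langle\gamma\rangle$-orbits of translates $g\tilde\gamma'$ whose ends link those of $\tilde\gamma$. Each such translate meets $\tilde\gamma$. So the double coset $\langle\gamma\rangle g\langle\gamma'\rangle$ contains an element of length at most $2\Lambda$ at $f(p)$. Lemma \ref{packing}(b) bounds the number of these.
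\end{proof}

\subsection{Area near a geodesic}

\begin{lemma}\label{level}
Let a surface $f$ map an essential curve or arc $u$ monotonically to a geodesic, and let $x\in f(u)$. Suppose that $\Ball(x,r)$ misses $f(\partial W)$, and that the image of its fundamental group in $\pi_1(N)$ is abelian. Then for almost every $s\in(0,r)$, the level set
$$Z_s=\{p\in W:d(x,f(p))=s\}$$
either has image of length at least $2s$ or contains a homotopically nontrivial simple loop.
\end{lemma}

\begin{proof}
The function $\cosh d(x,f(\cdot))$ is piecewise semialgebraic. So for almost every $s$, the set $Z_s$ is a finite union of disjoint piecewise smooth circles. Suppose that all of them bound disks. The complement of these disks is connected, carries $\pi_1(W)$, and misses $Z_s$. It cannot map into the ball, because $\pi_1(W)$ is nonabelian.

Hence a point $p\in u$ with $f(p)=x$ lies in one of the disks, say $D$. The component of $u\cap D$ containing $p$ is an arc with endpoints on $\partial D$. Its image is a geodesic of length at least $2s$, homotopic rel endpoints to part of $f(\partial D)$. So $f(\partial D)$ has length at least $2s$.
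\end{proof}

By the coarea formula, the integral over $s$ of the length of $f(Z_s)$ is at most the area of $f$ over $\Ball(x,r)$. We draw two conclusions.

\begin{lemma}[Counting]\label{counting}
Let a surface $f$ be straight on a system $u$. The number of curves represented by loops in $N$ which have length less than $\Lambda$ and meet $f(u)$ is bounded in terms of $\Lambda$.
\end{lemma}

\begin{proof}
We may assume that $u$ is connected. If $f(u)$ has length at most $1$, apply Lemma \ref{packing}(c). Otherwise $f(u)$ is a geodesic.

Put $\eta=\eta(\Lambda+L+3)$. Consider the $\eta$-thick points of $f(u)$ at distance at least $\eta$ from $f(\partial W)$, and choose a maximal $\eta$-separated set of them. The balls of radius $\eta/2$ about these points are disjoint and simply connected. By Lemma \ref{level}, each contains area at least $\int_0^{\eta/2}2s\,ds=\eta^2/4$. So there are at most $4A/\eta^2$ such points.

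It follows that the $\eta$-thick part of $f(u)$ is covered by boundedly many sets of diameter at most $L+3$. Lemma \ref{packing}(c) accounts for the loops which meet these sets.

If a loop representing $c$ meets $f(u)$ at an $\eta$-thin point, that point lies in $\MT_\eta(c)$. Either $f(u)\subset\MT_\eta(c)$, or $f(u)$ meets $\partial\MT_\eta(c)$. In the second case one of the covering sets lies in $\MT_{\ep_0}(c)$, by Lemma \ref{packing}(a). Since the $\ep_0$-tubes are disjoint, only boundedly many curves $c$ arise in either way.
\end{proof}

\begin{lemma}[Tube penetration]\label{penetration}
For each $\ep>0$ there is $\ep'>0$ with the following property. Let surfaces $f$ and $f'$ agree and be straight on a system $u$, and let the curve $a$ cross $u$. If $\ell_f(a)\ge\ep$, then $\ell_{f'}(a)\ge\ep'$.
\end{lemma}

\begin{proof}
Choose $r$ with $2A/r<\min(\ep,r)$, and put $\ep'=\eta(r+L+1)$. Suppose $\ell_{f'}(a)<\ep'$. A short representative of $a$ meets a component $u'$ of $u$ that crosses $a$. Hence $f(u')=f'(u')$ contains a point $x\in\MT_{\ep'}(a)$, and $\Ball(x,r+L+1)\subset\MT_{\ep_0}(a)$.

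No boundary loop of $f$ can meet $\Ball(x,r)$, since it would lie in this tube. For the same reason $u'$ is not a parabolic curve, so $f(u')$ is a geodesic.

For a positive measure set of $s\in(r/2,r)$, the length of $f(Z_s)$ is at most $2A/r<\min(\ep,2s)$. Lemma \ref{level} then gives a nontrivial simple loop whose image is shorter than $\ep$ and lies in $\MT_{\ep_0}(a)$. This loop represents $a$, so $\ell_f(a)<\ep$.
\end{proof}

\subsection{Projections along a sweep}
Given a sweep, a subsurface $Y$ and a number $\Lambda$, put
$$\SH_t=\{c: c\text{ cuts }Y,\ \ell_{f_t}(c)<\Lambda\}.$$

\begin{lemma}\label{projection}
Suppose that $u_i$ cuts $Y$, and that $\SH_t\ne\emptyset$ for all $t\in[i,i+1]$. Then $\SH=\bigcup_{t\in[i,i+1]}\SH_t$ has $d_Y$-diameter bounded in terms of $\Lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{intersection} and (C2), each $\SH_t$ has $d_Y$-diameter at most a uniform $D$. By (C2), we may assume the same of the set of curves in $\SH$ that do not cross $u_i$.

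A curve of $\SH$ which does cross $u_i$ is represented by a loop of length less than $\Lambda$ meeting $f_t(u_i)=f_i(u_i)$. By Lemma \ref{counting}, the number of these curves is at most a uniform $n$.

The open sets $\{t:c\in\SH_t\}$ cover $[i,i+1]$. So any two members of $\SH$ are joined by a sequence of distinct members, with consecutive terms lying in a common $\SH_t$. Delete everything between the first and the last term that does not cross $u_i$. At most $n+2$ terms remain, and consecutive ones are within $D$ of each other.
\end{proof}

\section{Upper length bounds}
\label{bounds}

\begin{theorem}\label{tight bound}
For each $L\ge1$ there is $L'$, depending only on $L$ and $S$, with the following property. Let $W\subseteq S$ have $\xi(W)\ge4$, with $\ell_\rho\le L$ on each component of $\partial W$. Let $(v_i)$ be a tight geodesic in $\CC(W)$. Suppose that each of its ends is either a curve with $\ell_\rho\le L$ or a limit at infinity of such curves. Then every curve of every $v_i$ has $\ell_\rho\le L'$.
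\end{theorem}

\begin{proof}
Let $\Lambda_0>L$ be at least the constant of Lemma \ref{bers} for $\ep=1$, and put $\Omega=\{c:\ell_\rho(c)<\Lambda_0\}$. A surface which is straight on $c\in\Omega$ has $\ell_f(c)<\Lambda_0$.

\subsubsection*{Quasiconvexity}
Let $c,c'\in\Omega$ be at distance $d$ in $\CC(W)$. Take a sweep for the chain associated to a geodesic joining them. For $Y=W$ and $\Lambda=\Lambda_0$, the sets $\SH_t$ are nonempty subsets of $\Omega$. The first contains $c$ and the last contains $c'$. By Lemma \ref{projection}, $c$ and $c'$ are joined within $\Omega$ by at most $d+3$ steps, each of size at most a uniform $C$.

Thus the graph on $\Omega$ which joins curves at distance at most $C$ is connected, and is uniformly quasi-isometrically embedded in $\CC(W)$. By (C1) and the stability of quasigeodesics, $\Omega$ is uniformly quasiconvex. The ends of $(v_i)$ lie in $\Omega$ or in its limit set. So all of its curves lie within a uniform distance $q$ of $\Omega$.

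\subsubsection*{Choice of a surface}
Let $v$ be a curve of $v_j$. Take the path given by Lemma \ref{two sided}, and write $u_0,\dots,u_m$ for the associated chain. Then $m$ is bounded, $u_0$ and $u_m$ lie in $\Omega$, and some $u_p$ either contains $v$ or is an arc of slope $v$. Choose a sweep for this chain and put $f=f_p$.

Let $Y$ be any subsurface cut by $v$. It is cut by all of $u_p,\dots,u_m$ or by all of $u_0,\dots,u_p$. The two cases are symmetric, and we assume the first.

\subsubsection*{Annuli are not thin}
Suppose that $Y$ is an annulus with core $a$. For $t\in[m,m+1]$, every representative of $a$ meets $u_m$, whose image has length less than $\Lambda_0$. So $\ell_{f_t}(a)\ge\eta(\Lambda_0)$, by Lemma \ref{packing}(a). Apply Lemma \ref{penetration} to $u_{m-1},\dots,u_p$ in turn. Since $m$ is bounded, we obtain a uniform $\ep>0$ with
$$\ell_{f_t}(a)\ge\ep\qquad(p\le t\le m+1).$$
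In particular, $v$ crosses no curve with $\ell_f<\ep$.

\subsubsection*{Projections are bounded}
Let $\Lambda\ge\Lambda_0$ be a constant given by Lemma \ref{bers} for this $\ep$. Whether or not $Y$ is an annulus, that lemma shows that $\SH_t\ne\emptyset$ for $p\le t\le m+1$. Also $u_m\in\SH_{m+1}$. So Lemma \ref{projection} bounds $d_Y(c,u_m)$ for every $c\in\SH_p$. Applying (C2) along the chain bounds $d_Y(v,u_m)$, and hence $d_Y(c,v)$.

\medskip
None of $f$, $\ep$ and $\Lambda$ depends on $Y$. So if $\ell_f(c)<\Lambda$, we have bounded $d_Y(c,v)$ for all $Y$ cut by both curves, and (C3) bounds $i(c,v)$. Lemma \ref{bers}(c) now bounds $\ell_f(v)$, which is at least $\ell_\rho(v)$.
\end{proof}

\begin{corollary}\label{a priori}
The function $\ell_\rho$ is uniformly bounded on the vertices of $H$.
\end{corollary}

\begin{proof}
By (E1), $\ell_\rho$ is bounded on the base curves of $\mu_\pm$. By (E2), each ending lamination is a limit of curves of bounded length. In view of (H), we may apply Theorem \ref{tight bound} to the geodesics $h$ of $H$ by downward induction on $\xi(D(h))$.
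\end{proof}

\section{The Lipschitz model map}
\label{map}

All maps in this section are given by $\rho$-equivariant lifts to $\Hyp^3$. Given two such maps and a function $\chi$ with values in $[0,1]$, we \emph{interpolate} by taking the point a fraction $\chi$ of the way along the segment joining their values. By convexity, the Lipschitz constant of the result is bounded in terms of the three given Lipschitz constants and the distance between the two maps.

\subsubsection*{Step 1: Blocks}
Consider an internal block $B(e)$, with domain $W$. Lift $\rho|_{\pi_1(W)}$ to $\mathrm{SL}_2(\C)$. The identification with the fixed block supplies free generators as follows.
\begin{itemize}
\item If $W$ is a one-holed torus, $g_1$ and $g_2$ represent $e^-$ and $e^+$, and $[g_1,g_2]$ represents $\partial W$.
\item If $W$ is a four-holed sphere, $g_1,g_2,g_3$ and $g_1g_2g_3$ represent $\partial W$, while $g_1g_2$ and $g_2g_3$ represent $e^-$ and $e^+$.
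\end{itemize}
All the elements named have bounded trace, by Corollary \ref{a priori}. The remaining product is $g_1g_2$ in the first case and $g_1g_3$ in the second. By the Fricke identities, its trace satisfies a monic quadratic equation whose coefficients are polynomials in the others. So it too is bounded.

Lemma \ref{traces}, with $g_3=I$ in the first case, gives a point $y$ which the generators move a bounded distance. Use a fixed triangulation of the block, with a fixed choice of lifts of its vertices. Send these lifts to $y$, and extend equivariantly and affinely in $\mathcal L$. The resulting map is uniformly Lipschitz.

On a boundary block, use vertical projection to $\partial M$, followed by the homeomorphism $\partial M\to\partial\core$ given by (M3) and Lemma \ref{exterior}.

\subsubsection*{Step 2: Gluing}
Each point of a gluing surface is the base point of two noncommuting loops of bounded length in that surface. By Lemma \ref{packing}(d), the maps of the two adjacent blocks are a bounded distance apart there. Interpolate between them on a collar. We obtain a uniformly Lipschitz map $F_1:M[0]\to N$ which satisfies (4).

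Every point of $M[0]$ either is mapped to $\partial\core$ or lies on two noncommuting loops of bounded length. So by Lemma \ref{packing}(b), the image of $F_1$ is $\ep_2$-thick for a uniform $\ep_2$.

Every point in the collar of $\partial U(v)$ lies on a loop homotopic to $v$ whose image has length at most a uniform $R$. We may assume that $\ep_2\le\eta(R+1)$.

\subsubsection*{Step 3: Meridian coefficients}

\begin{lemma}\label{meridian}
For each $\ep>0$ there is $k$ such that $\ell_\rho(v)\ge\ep$ implies $|\omega(v)|<k$.
\end{lemma}

\begin{proof}
By (T1), $F_1(\partial U(v))$ lies a bounded distance from the closed geodesic of $v$. That geodesic has bounded length, by Corollary \ref{a priori}. So the images of all the internal blocks $B(e)$ meeting $\partial U(v)$ lie in one set of bounded diameter. Each contains a loop of bounded length representing $e^+$, and these curves are distinct. Lemma \ref{packing}(c) therefore bounds the number of such blocks.

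There are boundedly many boundary blocks, and $\ell_\sigma(v)\ge\ep/2$ for those meeting $\partial U(v)$, by (E1). Hence (M4) bounds $\Im\omega(v)$.

Let $n$ be an integer nearest to $\Re\omega(v)$. The vector $\ep_1(\omega(v)-n)$ gives a loop in $\partial U(v)$ of bounded length. Since the meridian is trivial in $M$, this loop is homotopic to $v^{-n}$. Its image has length at least $|n|\ep$, so $n$ is bounded.
\end{proof}

Choose $\ep_3<\ep_2$ so that the $\ep_2$-tube of any closed geodesic shorter than $\ep_3$ has radius at least $1$. This is possible by the proof of Lemma \ref{packing}(a). The constant $k$ of the theorem is the one given by Lemma \ref{meridian} for $\ep_3$. Call $v$ \emph{large} if $|\omega(v)|\ge k$.

\subsubsection*{Step 4: Filling the small tubes}

\begin{lemma}\label{filling}
Let $U$ be a tube with $|\omega(U)|\le w<\infty$, and let $g$ be the holonomy of its core. Let $Z\subset\Hyp^3$ be open, convex and $g$-invariant. Then an equivariant $K$-Lipschitz map $G:\partial\widetilde U\to\overline Z$ has an equivariant extension which takes $\widetilde U$ into $Z$, and whose Lipschitz constant is bounded in terms of $K$ and $w$.
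\end{lemma}

\begin{proof}
The radius $r$ and core length $\ell$ of $U$ satisfy
$$2\pi\sinh r=\ep_1|\omega|,\qquad 2\pi\ell\sinh r\cosh r=\ep_1^2\Im\omega .$$
Since $\Im\omega\ge1$, both are bounded above and below in terms of $w$.

Choose $y\in Z$ within distance $1$ of the image of $G$. Project $\widetilde U$ orthogonally to its axis, and map the axis at constant speed to the broken geodesic through the points $g^jy$. This gives an equivariant map into $Z$. On the shell between radii $r/2$ and $r$, interpolate from this map to the composition of radial projection with $G$.
\end{proof}

If $v$ is not large, extend $F_1$ over $U(v)$ using $Z=\{y:d(y,gy)<R+1\}$. By Lemma \ref{packing}(a), the image of $U(v)$ avoids $\MT_{\ep_2}(v')$ for all $v'\ne v$. We obtain a uniformly Lipschitz map $F_2:M[k]\to N$ which avoids $\MT_{\ep_2}(v)$ for every large $v$.

\subsubsection*{Step 5: The boundaries of the large tubes}
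Let $v$ be large, with holonomy $g$. Let $p_v$ be the nearest point projection to the closed $g$-invariant lift of $\MT_{\ep_1}(v)$. On the collar of $\partial U(v)$, the maps $F_2$ and $p_v\circ F_2$ are a bounded distance apart, by (T2). Interpolate between them, so that $\partial U(v)$ is mapped into the closed tube.

No point is moved within or into the open tube. By convexity, the displacement of $g$ remains at most $R$ on the image of the collar. So the new map still avoids the $\ep_2$-tubes of all large curves.

Now, for each large $v$, project the shell $\MT_{\ep_1}(v)\setminus\MT_{\ep_2}(v)$ radially to its outer boundary. By (T3), we obtain a uniformly Lipschitz map
$$F_3:M[k]\to N\setminus\MT[k]$$
which takes $\partial U(v)$ to $\partial\MT_{\ep_1}(v)$ for every large $v$. The values on $\partial M$ have not changed.

\subsubsection*{Step 6: Filling the large tubes}
If $k\le|\omega(v)|<\infty$, extend over $U(v)$ by Lemma \ref{filling}, taking $Z$ to be the lift of $\MT_{\ep_1}(v)$. If $\omega(v)=i\infty$, both $U(v)$ and $\MT_{\ep_1}(v)$ are cusps. In this case extend by sending vertical rays isometrically to vertical rays.

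Finally, compose with the retraction $P:N\to\core$. It fixes $\core$ and sends the exterior to $\partial\core$, which misses $\MT[k]$. The resulting map $F$ induces $\rho$ and satisfies (2)--(5).

\subsubsection*{Step 7: Properness and degree}
Internal blocks and small tubes have images of bounded diameter. These images contain loops of bounded length representing $e^+$ and $v$ respectively. By Lemma \ref{packing}(c), only finitely many of them meet a given compact set. The large tubes go to distinct Margulis tubes, which form a locally finite family.

On each of the finitely many boundary blocks, $F$ is proper by (M3) and (4). So $F$ is proper on $M[0]$. It is then proper on each parabolic tube, by the construction in Step 6. Hence $F$ is proper.

If $\partial M\ne\emptyset$, the degree of $F$ equals its degree on the boundary, which is $1$ by (M3).

Suppose $\partial M=\emptyset$, so that each of $\nu_\pm$ contains an ending lamination. Remove the cusps of $\partial S$ from $M$ and from $N$. By (3) and (E2), $F$ restricts to a proper self-map of $(S\times\R,\partial S\times\R)$ inducing the identity on $\pi_1$. Such a map has degree $1$ if it preserves both ends.

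Take vertices $v_i$ converging to an ending lamination of $\nu_+$, as in (M5). Discarding finitely many, we may assume that they are not parabolic. Loops $\gamma_i\subset\partial U(v_i)$ of length $\ep_1$ representing $v_i$ exit the upper end of $M$. The geodesic homotopy from $F(\gamma_i)$ to the closed geodesic of $v_i$ passes through loops of bounded length. By Lemma \ref{packing}(a) and (c), these homotopies avoid fixed smaller cusp neighborhoods of $\partial S$, and leave every compact set as $i\to\infty$. So the $F(\gamma_i)$ exit the same end as the closed geodesics, which is the upper end by (E2). The lower end is treated in the same way.

This proves (1), and completes the proof of the Lipschitz Model Theorem. \qed

\subsubsection*{The extended model map}
On $\partial M$, the map $F$ is the restriction to $s=0$ of the homeomorphism of Lemma \ref{exterior}. Gluing the two gives a proper map of degree $1$ from $M\cup(\partial_\infty N\times[0,\infty))$ to $N$. It is uniformly bilipschitz on the added part and extends by the identity on $\partial_\infty N$. This is the Extended Model Theorem of \cite{Mi}.

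\end{document}
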